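# A short proof of uniqueness of the Leray–Hopf solution for the dyadic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Filonov's uniqueness theorem for the viscous dyadic model, for all parameter values. The energy inequality shows that the high modes of every Leray–Hopf solution have nonnegative damping rates. One identity for the difference of two solutions, used twice, then gives uniqueness. No weak–strong uniqueness theorem, local regularity theory or estimate of $\int u_n^3\,dt$ is needed. A few further lines weaken Filonov's hypothesis on the data to a one-sided bound.

## 1. Introduction

Let $\lambda>1$, $\beta>0$ and $a=(a_n)_{n\ge1}\in\ell^2$. The dyadic model is

$$
\dot u_n+\lambda^{2n}u_n-\lambda^{\beta n}u_{n-1}^2+\lambda^{\beta(n+1)}u_nu_{n+1}=0,
\qquad u_n(0)=a_n,\qquad n\ge1, \tag{1}
$$

with $u_0\equiv0$. A *weak solution* is a sequence of real functions $u_n\in C^\infty[0,\infty)$ satisfying (1). It is a *Leray–Hopf solution* if, in addition,

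$$
\sum_{n\ge1}\Big(u_n(t)^2+2\int_0^t\lambda^{2n}u_n^2\,ds\Big)\le\sum_{n\ge1}a_n^2
\qquad\text{for all }t\ge0. \tag{2}
$$

We give a new proof of the following result.

**Theorem 1** (Filonov [5, Theorem 0.7]). *Let $\lambda>1$ and $\beta>0$. Assume that $a\in\ell^2$ if $\beta\le2$, and that $a_n=o(\lambda^{(2-\beta)n})$ if $\beta>2$. Then (1) has a unique Leray–Hopf solution.*

### Previous work

Cheskidov [4] proved existence of Leray–Hopf solutions and preservation of nonnegativity.

Barbato, Flandoli and Morandin [1] used the weighted distance $\sum2^{-n}(u_n-v_n)^2$ to prove uniqueness of positive solutions of the inviscid model when the coefficients grow no faster than $2^n$. Barbato and Morandin [2] extended this to all geometric growth rates. They controlled the boundary term in the weighted estimate by proving, through a stopping-time and covering argument, that

$$
\int_0^Tu_n^3\,dt=O(n\lambda^{-\beta n}). \tag{$*$}
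$$

For the viscous model, the same weights were used by Barbato, Morandin and Romito [3] and recently by Zhang [8]. Both papers concern nonnegative data in restricted parameter ranges. For a stochastic version and a restricted range of $\beta$, Romito [7] obtained pathwise uniqueness by combining a difference estimate with a lower bound on the high modes.

Filonov's proof of Theorem 1 occupies Sections 1–4 of [5]. It has five parts:

1. A weak–strong uniqueness theorem.
2. Lower and upper barriers for Galerkin solutions, and local strong solvability.
3. A viscous version of $(*)$, again by stopping times and a covering lemma.
4. The weighted estimate, for data with nonnegative tail.
5. A case analysis that joins the two uniqueness arguments at the time when the tail becomes nonnegative.

Filonov and Khodunov [6] later gave a direct proof for $\beta\le2$ that allows a force. They also showed that a force can destroy uniqueness when $\beta>2$. For the whole of Theorem 1, I know of no proof other than the one in [5].

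### What is new

We keep the weights $2^{-n}$ of [1] and, as in [7], combine the difference estimate with a lower bound. Two observations make parts 1, 2, 3 and 5 unnecessary.

* The energy inequality directly gives $u_n(t)\ge-(\sum_{j\ge n}a_j^2)^{1/2}$ for **every** Leray–Hopf solution and all times (Step 1).
* The boundary terms in the weighted estimate satisfy a linear recursive inequality in $n$, which bounds them from above uniformly (Step 2). This replaces $(*)$.

The method also proves a stronger statement.

**Theorem 2.** *Let $\lambda>1$, $\beta>0$ and $a\in\ell^2$. If*

$$
a_n\ge-\lambda^{(2-\beta)n-2}\qquad\text{for all sufficiently large }n,
$$

*then (1) has a unique Leray–Hopf solution.*

The positive part of $a$ is only required to lie in $\ell^2$. Theorem 2 contains Theorem 1. It also contains the refinement in [5, Remark 0.8], whose hypothesis for $\beta>2$ is

$$
\limsup_{n\to\infty}|a_n|\lambda^{(\beta-2)n}
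<\min\Big(\frac1{\lambda^2+\lambda^{\beta-1}},\ \frac1{\lambda^2+\lambda^{2\beta-4}}\Big),
$$

since this minimum is less than $\lambda^{-2}$.

The proofs use no result from the papers cited.

## 2. Proof of Theorem 1

Put

$$
\kappa=\lambda^\beta>1,\qquad E=\sum_{j\ge1}a_j^2,\qquad r_n=\Big(\sum_{j>n}a_j^2\Big)^{1/2}.
$$

For a weak solution $u$, define

$$
g_n=\lambda^{2n}+\kappa^{n+1}u_{n+1},\qquad
e_n(t)=u_n(t)^2+2\int_0^t\lambda^{2n}u_n^2\,ds .
$$

We call $g_n$ the *damping rate*, because (1) reads

$$
\dot u_n+g_nu_n=\kappa^nu_{n-1}^2. \tag{3}
$$

Multiply the $j$-th equation by $2u_j$, sum over $j\le n$ and integrate. The cubic terms telescope, leaving the energy balance

$$
\sum_{j\le n}e_j(t)+2\int_0^t\kappa^{n+1}u_n^2u_{n+1}\,ds=\sum_{j\le n}a_j^2. \tag{4}
$$

### Existence

This is the standard Galerkin argument, valid for every $a\in\ell^2$. Solve the first $N$ equations with $u_{N+1}\equiv0$. By (4) with $n=N$, we have $\sum_{j\le N}e_j(t)\le E$, so this finite system has a global solution. For fixed $n$, the functions $u_n$ and, by (1), $\dot u_n$ are bounded uniformly in $N$ and $t$.

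The Arzelà–Ascoli theorem and a diagonal argument give a subsequence along which each component converges locally uniformly. The limit satisfies the integrated form of (1). Its components are therefore $C^1$, and then $C^\infty$ by induction using (1). Fatou's lemma gives (2).

We turn to uniqueness.

### Step 1. The high modes have nonnegative damping rates

Let $u$ be any Leray–Hopf solution. For all $n\ge1$ and $t\ge0$,

$$
|u_n(t)|\le\sqrt E,\qquad \int_0^tg_nu_n^2\,ds\le\frac E2. \tag{5}
$$

The first bound follows from (2). The second follows from (4) by keeping, out of the sum on the left, only the integral term of $e_n$.

Subtracting (4) from (2) gives

$$
\sum_{j>n}e_j(t)-2\int_0^t\kappa^{n+1}u_n^2u_{n+1}\,ds\le r_n^2. \tag{6}
$$

By (3), the function $u_{n+1}(t)\exp\int_0^tg_{n+1}\,ds$ is nondecreasing. Hence

$$
u_{n+1}(t)<0\quad\Longrightarrow\quad u_{n+1}<0\ \text{ on }[0,t]. \tag{7}
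$$

In that case the integral in (6) is nonpositive, so $u_{n+1}(t)^2\le r_n^2$. Thus $u_{n+1}\ge-r_n$ at all times, and

$$
g_n\ge\lambda^{2n}-\lambda^{\beta(n+1)}r_n .
$$

The hypothesis of Theorem 1 gives $r_n=o(\lambda^{(2-\beta)n})$. For $\beta\le2$ this holds because $r_n\to0$, and for $\beta>2$ it follows by summing a geometric series. So there is $K\ge1$, independent of the solution, such that

$$
g_n(t)\ge0\qquad\text{for all }n\ge K,\ t\ge0. \tag{8}
$$

### Step 2. A bound on the flux of the difference

Let $u$ and $v$ be Leray–Hopf solutions with the same data $a$, and with damping rates $g_n$ and $h_n$ respectively. Both satisfy (5) and (8). Put $w_n=u_n-v_n$, $P_0=0$, and, for $n\ge1$,

$$
P_n=-\kappa^{n+1}w_{n+1}(u_n^2-v_n^2)=g_n(v_n^2-u_n^2)+h_n(u_n^2-v_n^2).
$$

Subtract the equations (3) for $u_n$ and $v_n$, and multiply by $2w_n$. Since

$$
2(g_nu_n-h_nv_n)=(g_n+h_n)w_n+(g_n-h_n)(u_n+v_n),
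$$

we obtain

$$
\frac d{dt}w_n^2+(g_n+h_n)w_n^2=P_n-2P_{n-1}. \tag{9}
$$

Fix $t\ge0$ and put $I_n=\int_0^tP_n\,ds$. We claim that

$$
I_n\le\kappa E\qquad\text{for all }n\ge K. \tag{10}
$$

For real $x$ and $y$ we have

$$
(1-\kappa^{-1})(y^2-x^2)\le(x-y)^2+\kappa x^2,
$$

because the right side minus the left side equals $\kappa^{-1}(y-\kappa x)^2+(2-\kappa^{-1})x^2$. Let $n\ge K$. Apply this inequality with $(x,y)=(u_n,v_n)$ and multiply by $g_n\ge0$. Apply it with $(x,y)=(v_n,u_n)$ and multiply by $h_n\ge0$. Adding the two gives

$$
(1-\kappa^{-1})P_n\le(g_n+h_n)w_n^2+\kappa\,(g_nu_n^2+h_nv_n^2).
$$

Together with (9), this yields

$$
\frac d{dt}w_n^2+2P_{n-1}\le\kappa^{-1}P_n+\kappa\,(g_nu_n^2+h_nv_n^2).
$$

Integrate over $[0,t]$, using $w_n(0)=0$ and (5):

$$
I_{n-1}\le\frac{I_n}{2\kappa}+\frac{\kappa E}2\qquad(n\ge K).
$$

Iterating, we find for $n\ge K$ and $m\ge1$ that

$$
I_n\le\frac{I_{n+m}}{(2\kappa)^m}+\frac{\kappa E}2\sum_{j=0}^{m-1}(2\kappa)^{-j}
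\le\frac{I_{n+m}}{(2\kappa)^m}+\kappa E .
$$

The first formula for $P_n$ and the first bound in (5) give $|I_{n+m}|\le2tE^{3/2}\kappa^{n+m+1}$. Hence $(2\kappa)^{-m}I_{n+m}\to0$ as $m\to\infty$, which proves (10).

### Step 3. Conclusion

For $N\ge K$, let $\psi_N=\sum_{n=1}^N2^{-n}w_n^2$. Multiply (9) by $2^{-n}$ and sum. The right side telescopes:

$$
\dot\psi_N+\sum_{n=1}^N2^{-n}(g_n+h_n)w_n^2=2^{-N}P_N .
$$

Put $C=2\kappa^K\sqrt E$. Then $g_n+h_n\ge-C$ for every $n$, by (5) when $n<K$ and by (8) when $n\ge K$. Integrating and using (10), we get

$$
\psi_N(t)\le2^{-N}\kappa E+C\int_0^t\psi_N\,ds\qquad\text{for all }t\ge0 .
$$

By Gronwall's inequality, for $n\le N$,

$$
2^{-n}w_n(t)^2\le\psi_N(t)\le2^{-N}\kappa E\,e^{Ct}.
$$

Letting $N\to\infty$ with $n$ and $t$ fixed gives $w_n(t)=0$. Thus $u=v$. ∎

## 3. Proof of Theorem 2

In Section 2, the decay hypothesis on $a$ was used only to obtain (8). It therefore suffices to prove (8) under the hypothesis of Theorem 2. We use a truncation argument of Stampacchia type.

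Put $b_n=\lambda^{(2-\beta)n-2}$, so that $g_n=\kappa^{n+1}(u_{n+1}+b_{n+1})$. Choose $K\ge1$ with $a_n\ge-b_n$ for $n\ge K$. For a Leray–Hopf solution $u$, let

$$
z_n=\max(0,\,-u_n-b_n).
$$

Then $z_n^2$ is $C^1$, and $z_n(0)=0$ for $n\ge K$. We always have $-g_n\le\kappa^{n+1}z_{n+1}$. Wherever $z_n>0$, we also have $u_n<0$ and $z_n\le|u_n|$. Hence (3) gives

$$
\frac12\frac d{dt}z_n^2=-z_n\dot u_n
=z_n|u_n|(-g_n)-\kappa^nu_{n-1}^2z_n
\le\kappa^{n+1}u_n^2z_{n+1}-\kappa^nu_{n-1}^2z_n .
$$

Sum over $K\le n\le N$, drop the nonpositive term $-\kappa^Ku_{K-1}^2z_K$, and integrate:

$$
\sum_{n=K}^Nz_n(t)^2\le2\int_0^t\kappa^{N+1}u_N^2z_{N+1}\,ds .
$$

By (7), there is $\tau\in[0,t]$ such that $u_{N+1}<0$ on $[0,\tau)$ and $u_{N+1}\ge0$ on $(\tau,t]$. Either interval may be empty. On the first we have $z_{N+1}\le-u_{N+1}$, and on the second $z_{N+1}=0$. So (6), applied at time $\tau$, gives

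$$
\sum_{n=K}^Nz_n(t)^2\le-2\int_0^\tau\kappa^{N+1}u_N^2u_{N+1}\,ds\le r_N^2 .
$$

Since $r_N\to0$, we conclude that $z_n\equiv0$ for all $n\ge K$. This implies (8), and Steps 2 and 3 apply unchanged. ∎

## 4. Remarks

**Nonnegative tails and the inviscid model.** Suppose that $a\in\ell^2$ and $a_n\ge0$ for all large $n$. By (7), these components stay nonnegative in every weak solution. Thus (8) holds, and (4) implies (2). Steps 2 and 3 then give uniqueness among all weak solutions, which is [5, Theorem 4.2]. This argument remains valid if $\lambda^{2n}$ is replaced by $0$ throughout, so it also reproves the inviscid uniqueness theorem of Barbato and Morandin [2] without $(*)$.

**Scope.** We make no claim about uniqueness for arbitrary sign-changing $\ell^2$ data when $\beta>2$. That case also lies outside Filonov's theorem.
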